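\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tits}{\partial_{T}}
\newcommand{\pr}{\operatorname{pr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Rank rigidity with a periodic flat]
{A short proof of rank rigidity for CAT(0) spaces with a periodic flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stadler proved that a locally compact CAT(0) space is a symmetric space, a
Euclidean building or a product, provided that its Tits boundary has dimension
$n-1\geq1$, all its geodesics lie in $n$-flats, and some $n$-flat is periodic.
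We give a short proof of this theorem. The main step is to find a point at
infinity near which the Tits boundary is a round sphere. We obtain such a point
from the pigeonhole principle and one inequality: the distance to the parallel
set of a flat is at most the sum of the distances to the parallel sets of lines
spanning it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Suppose that each geodesic of a Hadamard manifold lies in a flat plane, and that
the manifold has a quotient of finite volume. Then it is a symmetric space or a
Riemannian product. This is the rank rigidity theorem of Ballmann and
Burns--Spatzier \cite{Bal,BS}. An extension to locally compact, geodesically
complete CAT(0) spaces with sufficiently many isometries was conjectured by
Ballmann and Buyalo \cite{BaBu}; Euclidean buildings then have to be added to the
list. Under a proper cocompact group action, such an extension has been proved
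for several classes of spaces, among them
\begin{itemize}
\item piecewise smooth complexes of dimension two \cite{BB95} and piecewise
Euclidean complexes of dimension three \cite{BB00};
\item finite dimensional cube complexes \cite{CS};
\item spaces without $3$-flats \cite{St3}.
\end{itemize}

The subject of this note is a theorem of Stadler in which only one flat is
required to have symmetries. A flat $F\subset X$ is \emph{periodic} if some group
of isometries of $X$ preserves $F$ and acts properly discontinuously and
cocompactly on it.

\begin{introthm}[{\cite[Theorem~A]{St1}}]\label{thm_A}
Let $n\geq2$, and let $X$ be a locally compact CAT(0) space such that
\begin{enumerate}
\item the Tits boundary $\tits X$ has dimension $n-1$;
\item each geodesic of $X$ is contained in an $n$-flat;
\item some $n$-flat of $X$ is periodic.
\end{enumerate}
Then $X$ is a Riemannian symmetric space, a Euclidean building or a non-trivial
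metric product.
\end{introthm}

Our aim is a simpler proof. As in \cite{St1}, the conclusion is drawn from
Lytchak's characterization of spherical buildings and joins and from Leeb's
theorem on spaces with a building at infinity (Theorems~\ref{thm_lytchak}
and~\ref{thm_leeb}). The work lies in verifying the hypotheses of Lytchak's
theorem. For this we use only basic CAT($\kappa$) geometry and Bieberbach's
theorem, and no result of \cite{St1}.

The principal difficulty is to find an open subset of $\tits X$ which lies in a
round sphere. It is resolved by the following statement, also due to Stadler. A
flat is called \emph{Morse} if it is not the boundary of a flat half-space.

\begin{introthm}[{\cite[Theorem~D]{St1}}]\label{thm_B}
Let $F$ be a periodic Morse flat in a locally compact CAT(0) space $X$. There are
finitely many proper subflats $V_1,\dots,V_m$ of $F$ such that every point of
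$\tits F\setminus\bigcup_j\tits V_j$ is an interior point of $\tits F$ in
$\tits X$.
\end{introthm}

Our proof rests on an inequality for parallel sets. If lines $L_1,\dots,L_n$
through a common point span the $n$-flat $F$, then
\begin{equation}\label{eq_main}
|x,P(F)|\leq|x,P(L_1)|+\dots+|x,P(L_n)|\qquad\text{for all }x\in X.
\end{equation}
So if $x$ is far from $P(F)$, the lines $L\subset F$ for which $P(L)$ passes close
to $x$ cannot span $F$. Periodicity shows that finitely many points $x$ suffice
to detect all non-interior points of $\tits F$, and Theorem~\ref{thm_B} follows.

In \cite[Section~4]{St1}, Theorem~\ref{thm_B} is obtained by constructing flat
half-spaces orthogonal to $F$ and raising their dimension in two ways, by means
of spherical lunes and by means of sequences of half-spaces and horoballs.
Inequality \eqref{eq_main} replaces both constructions. They yield a further
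property of the covering spheres \cite[Theorem~4.10]{St1}, which
Theorem~\ref{thm_A} does not require and which we do not recover.

The other step is to show that points with a round neighborhood are closed under
taking antipodes. In \cite[Section~3]{St1}, a pair of antipodes is approximated
by endpoints of complete geodesics, using results of Lytchak and Nagano on
spaces of directions \cite{LN}. We replace the approximation by an angle estimate
in two ideal triangles (Lemma~\ref{lem_angle}).

\subsection{Attributions}

The division into these two steps is Stadler's, and so is the idea of prolonging
a geodesic to an antipode in Proposition~\ref{prop_anti}. Lytchak's theorem was
applied in a similar way by Balser and Lytchak \cite[Theorem~1.6]{BL}.
Lemmas~\ref{lem_extend}, \ref{lem_susp} and~\ref{lem_line} are known; we name
their sources and include the short proofs. The qualitative facts behind
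\eqref{eq_main} are also known, see \cite[Sublemma~2.3]{Leeb} and
\cite[Section~7]{OR}, and intersections of parallel sets already drive
\cite[Proposition~4.6]{St1}. Our contribution is the quantitative form
\eqref{eq_main}, the covering argument based on it, and the proof of
Lemma~\ref{lem_angle}. Numbers in \cite{St1} refer to the arXiv version.

\section{Preliminaries}

\subsection{Metric spaces}

Our references are \cite{BH,KL}. We write $|x,y|$ and $|x,A|$ for distances and
$B_r(x)$ for open balls. Geodesics are isometric embeddings of intervals, and a
\emph{line} is a geodesic defined on $\R$. A space is \emph{geodesically
complete} if its geodesic segments extend to local geodesics defined on $\R$. A
\emph{round $m$-sphere} is a subset isometric to the unit sphere $S^m$ with its
angular metric.

All CAT($\kappa$) spaces are complete. Dimension is understood in the sense of
Kleiner \cite{Kl}: discrete spaces have dimension $0$, and otherwise
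$\dim Z=1+\sup_z\dim\Sigma_zZ$, where the CAT(1) space $\Sigma_zZ$ is the space
of directions at $z$. Passing to a closed convex subset does not increase the
dimension.

\subsection{CAT(1) spaces}

In this subsection $Z$ is a CAT(1) space of diameter at most $\pi$. Two points at
distance $\pi$ are \emph{antipodes}.

\begin{lem}[{\cite[Lemma~2.1]{BL}}]\label{lem_extend}
Suppose that $\dim Z\leq m$, and let $\sigma\subset Z$ be a round $m$-sphere.
\begin{enumerate}
\item[(a)] Each point of $Z$ has an antipode in $\sigma$.
\item[(b)] A geodesic of length in $(0,\pi)$ which ends in $\sigma$ can be
prolonged inside $\sigma$ to a geodesic of length $\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
If $m=0$, distinct points are antipodes and both claims are clear. Let $m\geq1$,
and let the geodesic in (b) end at $\xi$. By induction, its direction at $\xi$
has an antipode in the round $(m-1)$-sphere
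$\Sigma_\xi\sigma\subset\Sigma_\xi Z$. Continuing along $\sigma$ in this
direction, we get a local geodesic of length $\pi$, which is a geodesic
\cite[II.1.4]{BH}. This proves (b). For (a), let $\eta\notin\sigma$ and pick
$\xi\in\sigma$. Either $\xi$ is an antipode of $\eta$, or (b) applies to the
geodesic from $\eta$ to $\xi$.
\end{proof}

\begin{dfn}
Let $m\geq1$ and $0<s\leq\pi/2$. A point $\xi\in Z$ is \emph{$m$-spherical with
radius $s$} if $B_s(\xi)$ is contained in a round $m$-sphere. It is
\emph{$m$-spherical} if this holds for some $s$.
\end{dfn}

The $m$-spherical points form an open set. If $\xi$ is $m$-spherical with radius
$s$, then
\begin{equation}\label{eq_every}
B_s(\xi)\subset\sigma\quad\text{for \emph{every} round $m$-sphere }\sigma\ni\xi.
\end{equation}
Indeed, the inclusion of $B_s(\xi)\cap\sigma$ in $B_s(\xi)$ is a
center-preserving isometric embedding between two $s$-balls of $S^m$. It is
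therefore the restriction of an orthogonal map, and hence onto.

For antipodes $\xi,\eta\in Z$ we put
\[
S(\xi,\eta)=\{\zeta\in Z:\ |\xi,\zeta|+|\zeta,\eta|=\pi\}.
\]
The next lemma is a special case of the fact that this set is a spherical
suspension; compare \cite[Lemma~2.5]{BB99} and \cite[Lemma~4.1]{Ly}.

\begin{lem}\label{lem_susp}
If $\xi$ is $m$-spherical with radius $s$ and $B_s(\xi)\subset S(\xi,\eta)$, then
$S(\xi,\eta)$ is a round $m$-sphere.
\end{lem}

\begin{proof}
The Euclidean cone over $Z$ is CAT(0) \cite[II.3.14]{BH}, and its rays through
$\xi$ and $\eta$ form a line $\ell$. The union $P$ of the lines parallel to
$\ell$ splits as $\ell\times Y$ \cite[II.2.14]{BH}. This union is the cone over
$S(\xi,\eta)$. For the cone over a geodesic from $\xi$ to $\eta$ is a flat
half-plane bounded by $\ell$. Conversely, a point of $P$ lies in a flat strip
with $\ell$, so its angles at the tip with the two halves of $\ell$ add up to
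$\pi$.

Thus $P$ contains the cone over $B_s(\xi)$, and for every $t>0$ the ball of
radius $t\sin s$ about $t\xi$ in $P$ is a Euclidean $(m+1)$-ball. Translating
along $\ell$, we see that all balls of $P$ about the tip are Euclidean
$(m+1)$-balls. Hence $S(\xi,\eta)$ is a round $m$-sphere.
\end{proof}

\begin{thm}[{Lytchak \cite[Main Theorem]{Ly}}]\label{thm_lytchak}
Let $Z$ be a geodesically complete CAT(1) space of finite dimension. Assume that
some closed set $A$ with $\emptyset\neq A\neq Z$ contains all antipodes of its
points. Then $Z$ is a spherical building or a non-trivial spherical join.
\end{thm}

\subsection{CAT(0) spaces}

Let $X$ be a locally compact CAT(0) space. Its closed balls are compact. The Tits
boundary $\tits X$ is the ideal boundary with the metric
$|\xi,\eta|=\sup_x\angle_x(\xi,\eta)\leq\pi$. It is a CAT(1) space
\cite[II.9.13]{BH}. The associated length metric differs from this one only on
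pairs at distance $\pi$, so it has the same dimension.

We need three facts from \cite[II.9.3 and II.9.8]{BH}. Let $x\neq y$ be points of
$X$, and let $\rho,\rho'$ be rays from a common point to $\eta,\zeta\in\tits X$.
Then
\begin{gather}
\angle_x(y,\zeta)+\angle_y(x,\zeta)\leq\pi,\label{eq_triangle}\\
\lim_{t\to\infty}\angle_{\rho(t)}(\eta,\zeta)=|\eta,\zeta|,\label{eq_limit}\\
|\rho(t),\rho'(t)|\leq t\,|\eta,\zeta|\quad\text{for all }t\geq0.
\label{eq_spread}
\end{gather}

An \emph{$n$-flat} $E$ is a convex subset isometric to $\R^n$. Its boundary
$\tits E\subset\tits X$ is a round $(n-1)$-sphere, and
$\angle_x(\xi,\zeta)=|\xi,\zeta|$ for $x\in E$ and $\xi,\zeta\in\tits E$. Two
flats are \emph{parallel} if their Hausdorff distance is finite. The union
$P(E)$ of the flats parallel to $E$ is the \emph{parallel set} of $E$. It is
closed and convex, and it splits as $E\times Y$, the flats parallel to $E$ being
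the layers $E\times\{y\}$ \cite[Section~2.3.3]{KL}.

For a closed convex set $C\subset X$, the function $|\cdot,C|$ is convex and the
nearest point projection $\pr_C$ is $1$-Lipschitz. If a line $c$ stays at bounded
distance from $C$, then this distance is constant by convexity, and the Flat
Quadrilateral Theorem \cite[II.2.11]{BH} shows that
\begin{equation}\label{eq_proj}
\pr_C\circ\, c\ \text{ is a line parallel to }c.
\end{equation}

Finally, we recall how $X$ is recovered from its boundary.

\begin{thm}\label{thm_leeb}
Let $X$ be a geodesically complete, locally compact CAT(0) space.
\begin{enumerate}
\item[(a)] {\rm\cite[Proposition~2.3.7]{KL}} If $\tits X$ is a non-trivial
spherical join, then $X$ is a non-trivial metric product.
\item[(b)] {\rm(Leeb \cite[Main Theorem]{Leeb})} If $\tits X$ is a spherical
building which is connected, thick and irreducible, then $X$ is a Riemannian
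symmetric space or a Euclidean building.
\end{enumerate}
\end{thm}

Every spherical building is isometric to a join of thick irreducible buildings
and a possibly empty round sphere \cite[Sections~3.3 and~3.7]{KL}. So a spherical
building of positive dimension is covered by (a) or by (b).

\section{From a spherical point to a building}

Throughout this section, $X$ is a locally compact CAT(0) space satisfying
conditions (1) and (2) of Theorem~\ref{thm_A} for some $n\geq2$. ``Spherical''
means $(n-1)$-spherical. We prove the following; compare
\cite[Theorem~3.2]{St1}.

\begin{thm}\label{thm_rec}
If $\tits X$ has a spherical point, then it is a spherical building or a
non-trivial spherical join.
\end{thm}

\begin{lem}\label{lem_angle}
Let $\xi\in\tits X$ be spherical with radius $s$, and let $\eta$ be an antipode
of $\xi$. Then $B_s(\xi)\subset S(\xi,\eta)$.
\end{lem}

\begin{proof}
Let $\zeta\in B_s(\xi)$. For any $y\in X$, the ray from $y$ to $\xi$ lies in an
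$n$-flat. By \eqref{eq_every}, the boundary of this flat contains $\zeta$. Hence
$\angle_y(\xi,\zeta)=|\xi,\zeta|$.

Now take a ray $\rho$ asymptotic to $\eta$, and put $x=\rho(t)$ and
$y=\rho(t+1)$. Applying \eqref{eq_triangle} to $\xi$ and to $\zeta$, we get
\[
|\xi,\zeta|\leq\angle_y(x,\xi)+\angle_y(x,\zeta)
\leq2\pi-\angle_x(\eta,\xi)-\angle_x(\eta,\zeta).
\]
By \eqref{eq_limit}, the right-hand side tends to $\pi-|\eta,\zeta|$ as
$t\to\infty$. Thus $|\xi,\zeta|+|\zeta,\eta|\leq\pi$. The opposite inequality is
the triangle inequality.
\end{proof}

\begin{prop}\label{prop_anti}
Let $\xi\in\tits X$ be spherical with radius $2s$, and let $\eta$ be an antipode
of $\xi$. Then $S(\xi,\eta)$ is a round $(n-1)$-sphere containing $B_s(\eta)$. In
particular, $\eta$ is spherical.
\end{prop}

\begin{proof}
By Lemmas~\ref{lem_angle} and~\ref{lem_susp}, $S=S(\xi,\eta)$ is a round
$(n-1)$-sphere. Let $\eta'$ be a point at distance $r\in(0,s)$ from $\eta$. By
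Lemma~\ref{lem_extend}, the geodesic from $\eta'$ to $\eta$ can be prolonged
inside $S$ to an antipode $\xi'$ of $\eta'$. Then $|\eta,\xi'|=\pi-r$, and
$\xi'\in S$ gives $|\xi,\xi'|=r$. So $\xi'$ is spherical with radius $s$, and
$\xi\in B_s(\xi')$. Lemma~\ref{lem_angle}, applied to the antipodes $\xi'$ and
$\eta'$, yields $|\xi,\eta'|=\pi-r$. This says that $\eta'\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rec}]
Since rays lie in $n$-flats, each point of $\tits X$ lies on a round
$(n-1)$-sphere. Hence $\tits X$ is geodesically complete, by
Lemma~\ref{lem_extend}(b). The set $A$ of non-spherical points is closed and
differs from $\tits X$. By Proposition~\ref{prop_anti}, it contains all antipodes
of its points. If $A\neq\emptyset$, Theorem~\ref{thm_lytchak} applies.

Suppose that $A=\emptyset$. By Proposition~\ref{prop_anti}, any two antipodes lie
on a round $(n-1)$-sphere. Any other two points are joined by a geodesic, so
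$\tits X$ is connected. A round $(n-1)$-sphere in $\tits X$ is closed, and it is
open by \eqref{eq_every}. Thus $\tits X$ is isometric to $S^{n-1}$, the join of
$S^0$ and $S^{n-2}$.
\end{proof}

\section{Spaces with a periodic flat}

In this section $X$ is any locally compact CAT(0) space and $F\subset X$ is an
$n$-flat. We fix an origin $o\in F$ and regard $F$ as a vector space. For
$\xi\in\tits F$, let $L_\xi\subset F$ be the line through $o$ asymptotic to
$\xi$.

\subsection{From non-interior points to parallel lines}

Suppose that $F$ is periodic. Let $T$ be the group of isometries of $X$ which
preserve $F$ and act on it by translations. It fixes $\tits F$ pointwise. By
Bieberbach's theorem, there is a compact set $D\subset F$ with $T\cdot D=F$. For
$R>0$, the set
\[
K_R=\{x\in X:\ |x,F|=R,\ \pr_F(x)\in D\}
\]
is compact, and every point at distance $R$ from $F$ has a $T$-translate in it.
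The following limiting argument is due to Hruska and Kleiner \cite{HK}; see also
\cite[Lemma~4.4]{St1}.

\begin{lem}\label{lem_line}
Let $F$ be periodic. If $\xi\in\tits F$ is not an interior point of $\tits F$ in
$\tits X$, then $P(L_\xi)$ meets $K_R$ for every $R>0$.
\end{lem}

\begin{proof}
Choose $\xi_k\in\tits X\setminus\tits F$ with $|\xi_k,\xi|\to0$, and let $\rho_k$
be the ray from $o$ to $\xi_k$. The convex function $t\mapsto|\rho_k(t),F|$
vanishes at $0$ and is unbounded. So it equals $R$ at some time $t_k$ and is at
most $R$ on $[0,t_k]$. By \eqref{eq_spread} we have $R\leq t_k|\xi_k,\xi|$, and
hence $t_k\to\infty$.

Choose $g_k\in T$ with $g_k\rho_k(t_k)\in K_R$. After passing to a subsequence,
the geodesics $c_k(t)=g_k\rho_k(t_k+t)$ converge to a line $c$ with
$c(0)\in K_R$ and $|c(t),F|\leq R$ for $t\leq0$. Let $\rho$ be the ray from
$c(0)$ to $\xi$. Since $|g_k\xi_k,\xi|=|\xi_k,\xi|$, comparison with the ray from
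$c_k(0)$ to $\xi$ gives, by \eqref{eq_spread},
\[
|c_k(t),\rho(t)|\leq t\,|\xi_k,\xi|+|c_k(0),c(0)|\longrightarrow0
\qquad(t\geq0).
\]
So $c$ is forward asymptotic to $\xi$, and therefore stays at bounded distance
from $F$ in both directions. By \eqref{eq_proj}, it is parallel to a line in $F$.
That line is asymptotic to $\xi$, so $c(0)\in P(L_\xi)$.
\end{proof}

\subsection{Parallel flats from nearby parallel lines}

Periodicity plays no role in this subsection. Inequality \eqref{eq_main} follows
by induction from the next statement, starting with $V=L_1$.

\begin{prop}\label{prop_subadd}
Let $V\subset F$ be a linear subspace and $L\subset F$ a line through $o$ with
$L\not\subset V$. Then, for every $x\in X$,
\[
|x,P(V+L)|\leq|x,P(V)|+|x,P(L)|.
\]
\end{prop}

\begin{proof}
Write $P(V)=V\times Y$. Let $p\colon X\to P(V)$ be the nearest point projection
and $q\colon P(V)\to Y$ the projection to the second factor. We claim that $p$
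maps $P(L)$ into $P(V+L)$.

Let $c$ be a line parallel to $L$. Since $L\subset F\subset P(V)$,
\eqref{eq_proj} shows that $c'=p\circ c$ is a line in $P(V)$ parallel to $L$. The
image under $q$ of a line is a line or a point. Now $q(L)$ is a line because
$L\not\subset V$, and $q(c')$ is at finite Hausdorff distance from $q(L)$. So
$q(c')$ is a line as well. Hence $V\times q(c')$ is a flat parallel to
$V\times q(L)=V+L$. It contains $c'$, which proves the claim.

If $y$ is the point of $P(L)$ nearest to $x$, then $p(y)\in P(V+L)$ and
\[
|x,p(y)|\leq|x,p(x)|+|p(x),p(y)|\leq|x,P(V)|+|x,y|.\qedhere
\]
\end{proof}

\subsection{The boundary of a periodic Morse flat}

\begin{proof}[Proof of Theorem~\ref{thm_B}]
Write $P(F)=F\times Y$. If $Y$ were unbounded, then by local compactness a ray
would issue from each of its points, and $F$ would bound a flat half-space. So
$Y$ has finite diameter $\delta$. Put $R=\delta+n$. Then $|x,P(F)|\geq n$ for all
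$x\in K_R$.

Cover $K_R$ by open unit balls with centers $x_1,\dots,x_m\in K_R$. Let $V_j$ be
the linear span of all lines $L\subset F$ through $o$ with $|x_j,P(L)|<1$. Then
$V_j\neq F$, for otherwise $n$ of these lines would span $F$, and
\eqref{eq_main} would give $|x_j,P(F)|<n$.

If $\xi\in\tits F$ is not an interior point, then by Lemma~\ref{lem_line} the set
$P(L_\xi)$ meets some ball $B_1(x_j)$. Thus $L_\xi\subset V_j$ and
$\xi\in\tits V_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_A}]
Let $F$ be a periodic $n$-flat. It is Morse, since the Tits boundary of a flat
half-space of dimension $n+1$ has dimension $n$. Finitely many proper subspaces
do not cover $F$, so by Theorem~\ref{thm_B} the sphere $\tits F$ has an interior
point in $\tits X$. This point is $(n-1)$-spherical. By Theorem~\ref{thm_rec},
$\tits X$ is a non-trivial join or a spherical building of dimension $n-1\geq1$.
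As geodesic segments lie in flats, $X$ is geodesically complete.
Theorem~\ref{thm_leeb} and the remark following it complete the proof.
\end{proof}

\end{document}
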